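\documentclass[12pt]{amsart}
\usepackage{amsthm,amsmath,amssymb,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{que}[thm]{Question}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\N}{\mathbf{N}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\kd}{\mathrm{k}}
\newcommand{\nd}{\mathrm{k}^{\circ}}

\begin{document}

\title[Dual Krull dimension]{The dual Krull dimension of a commutative ring}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 13C15; Secondary 13E10, 13F30, 16P60}

\begin{abstract}
Albu and Smith asked whether the dual Krull dimension of a ring is at most its Krull dimension; in dimension zero this is the Hopkins--Levitzki theorem. We prove the inequality for all commutative rings of finite Krull dimension, and show that it fails for commutative rings of Krull dimension $\omega$, whose dual Krull dimension can be any countable ordinal. This determines the possible pairs of dimensions of countable commutative rings. For domains, the first failure occurs in dimension $\omega+1$.
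\end{abstract}
\maketitle

\section{Introduction}

Rings are unital and, except in Question \ref{question} and \S\ref{s_nc}, {\bf commutative}. They are not assumed to be noetherian.

By the theorem of Hopkins and Levitzki, due to Akizuki in the commutative case, every artinian ring is noetherian. The failure of each of the two chain conditions can be measured by an ordinal, introduced by Rentschler and Gabriel \cite{RG} for descending chains (see \cite{GR} for the transfinite version) and by Lemonnier \cite{Lem} for ascending chains.

\begin{defn}
The {\em Krull dimension} $\kd(M)$ and the {\em dual Krull dimension} $\nd(M)$ of a module $M$ equal $-1$ if $M=0$. For an ordinal $\alpha$, we write $\kd(M)\le\alpha$ if in every descending sequence of submodules, all but finitely many successive quotients $N$ satisfy $\kd(N)<\alpha$. We write $\nd(M)\le\alpha$ if in every ascending sequence of submodules, all but finitely many successive quotients $N$ satisfy $\nd(N)<\alpha$. For $M\neq0$, each dimension is the least such $\alpha$, if there is one.
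\end{defn}

Thus $\kd(M)\le 0$ means that $M$ is artinian, and $\nd(M)\le 0$ that $M$ is noetherian; $\nd$ is also called the noetherian dimension. One of the two dimensions exists if and only if the other does, and we then say that $M$ {\em has Krull dimension}. The dimensions of a ring are those of the ring as a module over itself. The words ``Krull dimension" are always used in this sense, whose existence is a much stronger condition than a bound on chains of prime ideals.

The following question was raised by Albu and Smith in 1991; see Albu's survey \cite{Alb}.

\begin{que}\label{question}
Does every ring $R$ with Krull dimension satisfy $\nd(R)\le\kd(R)$?
\end{que}

The case $\kd(R)=0$ is the Hopkins--Levitzki theorem. Among non-noetherian commutative rings, a positive answer was known for rings of Krull dimension $1$, for domains of Krull dimension $2$, and for valuation rings; see \cite{AS,AV,Alb}. I am not aware of further progress on the commutative case.

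Our main result is that the answer is positive in finite dimension and negative in general.

\begin{thm}\label{main}
1) Every ring $R$ of finite Krull dimension satisfies $\nd(R)\le\kd(R)$.

2) Let $\alpha,\beta$ be ordinals. There is a countable ring $R$ with $\kd(R)=\alpha$ and $\nd(R)=\beta$ if and only if $\alpha$ and $\beta$ are countable, and either $\beta\le\alpha$ or $\alpha$ is infinite.
\end{thm}

In particular, there is a commutative ring with $\kd(R)=\omega$ and $\nd(R)=\omega+1$. It can be chosen local, with nilradical of square zero.

Theorem \ref{main} is deduced in \S\ref{s_main} from two results about modules. The first is proved in \S\ref{s_finite}.

\begin{thm}\label{finite}
Let $R$ be a ring of finite Krull dimension $n$. Then every $R$-module $M$ with Krull dimension satisfies $\nd(M)\le n$.
\end{thm}

When $R$ is noetherian, such a module is an extension of an artinian module by a noetherian submodule, and the bound follows from Matlis duality; see for instance \cite[\S 3.2]{Cor}. This description is not available in general. Our proof rests instead on a form of Fitting's lemma (Lemma \ref{fitting}). Commutativity is needed, even for $n=1$; see \S\ref{s_nc}.

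The second result, proved in \S\ref{s_val}, provides the counterexamples.

\begin{thm}\label{val}
There is a countable valuation domain $V$ with $\kd(V)=\nd(V)=\omega$ and the following property. For every countably infinite ordinal $\lambda$, there is a countable $V$-module $M$ of Krull dimension $\omega$ with an ascending chain of submodules $(M^\sigma)_{\sigma\le\lambda}$ such that $\kd(M^{\sigma+1}/M^\sigma)=\omega$ for all $\sigma<\lambda$.
\end{thm}

By contrast, all chains in artinian modules over commutative rings have length at most $\omega^\omega$ \cite{KS}.

Each $M^{\sigma+1}/M^\sigma$ is a quotient of the fraction field of $V$. The direct sum of these modules has no Krull dimension, so the point is to glue them in such a way that no infinite direct sum survives in any subquotient. We use one gluing for each of the infinitely many nonzero prime ideals of $V$, with coefficients that are independent power series.

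\begin{rem}
Another extension of the Hopkins--Levitzki theorem, going back to Lenagan \cite{Len}, says that if $\kd(R)$ is a successor ordinal, then in an ascending sequence of submodules of a module with Krull dimension, almost all successive quotients have Krull dimension $<\kd(R)$. It is asked in \cite{Alb} whether this fails for limit ordinals. Theorem \ref{val} shows that it does.
\end{rem}

For domains, the threshold moves by one (\S\ref{s_dom}).

\begin{thm}\label{domains}
Every domain $R$ with $\kd(R)\le\omega$ satisfies $\nd(R)\le\kd(R)$, and the inequality is strict if $0<\kd(R)<\omega$. For every countable ordinal $\beta$, there is a countable domain $R$ with $\kd(R)=\omega+1$ and $\nd(R)\ge\beta$.
\end{thm}

The list of pairs in Theorem \ref{main} is only claimed for countable rings. I do not know whether an uncountable commutative ring of Krull dimension $\omega$ can have uncountable dual Krull dimension.

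\medskip
{\bf Outline.} General facts on the two dimensions are collected in \S\ref{s_prel}. Finite Krull dimension is treated in \S\ref{s_finite}, and the main construction is carried out, independently, in \S\ref{s_val}. Theorems \ref{main} and \ref{domains} are proved in \S\ref{s_main} and \S\ref{s_dom}.

\section{Preliminaries}\label{s_prel}

\subsection*{Classical facts}

By a {\em dense chain} we mean a chain of submodules that is order-isomorphic to $\Q$. For the following, see \cite{Lem}, \cite{GR} and \cite[\S\S 6.1--6.3]{MR}.

\begin{fact}\label{facts}
Let $M$ be an $R$-module.
\begin{enumerate}
\item\label{f_dense} The existence of $\kd(M)$, the existence of $\nd(M)$, and the absence of dense chains in $M$ are equivalent.
\item\label{f_exact} If $N$ is a submodule, then $M$ has Krull dimension if and only if $N$ and $M/N$ do. In this case $\kd(M)=\max(\kd(N),\kd(M/N))$, and the same holds for $\nd$.
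\item\label{f_bound} If both $R$ and $M$ have Krull dimension, then $\kd(M)\le\kd(R)$.
\item\label{f_primes} If $R$ has Krull dimension, then every proper ideal $I$ contains a finite product of prime ideals, each of which contains $I$.
\item\label{f_drop} If $R$ is a domain with Krull dimension and $0\neq x\in R$, then $\kd(R/xR)<\kd(R)$.
\end{enumerate}
\end{fact}

We use (\ref{f_exact}) without further mention. By (\ref{f_dense}), if $M$ has Krull dimension then the poset of subsets of $\N$ does not embed into the poset of submodules of $M$, and so $M$ contains no infinite direct sum of nonzero submodules (see \cite[\S 3.2]{Cor} for these implications). In particular, $M$ has a finitely generated essential submodule.

\subsection*{Trivial extensions}

We denote by $R\ltimes M$ the ring $R\oplus M$ in which $M$ is an ideal of square zero. The ideals contained in $M$ are its $R$-submodules. Hence, if $R$ and $M$ have Krull dimension,
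\begin{equation}\label{triv}
\begin{split}
\kd(R\ltimes M)&=\max(\kd(R),\kd(M)),\\
\nd(R\ltimes M)&=\max(\nd(R),\nd(M)).
\end{split}
\end{equation}

\subsection*{Values of the dimensions}

The next three lemmas use standard arguments, which we include for completeness.

\begin{lem}\label{chains}
Let $M$ have Krull dimension. If $M$ has a strictly ascending chain of submodules $(N_\sigma)_{\sigma\le\omega^\beta}$, then $\nd(M)\ge\beta$. If it has a strictly descending one, then $\kd(M)\ge\beta$.
\end{lem}
\begin{proof}
We treat the ascending case, by induction on $\beta$. Clearly $M\neq 0$. If $\gamma<\beta$, every successive quotient of the sequence $(N_{\omega^\gamma\cdot i})_{i\in\N}$ has dual Krull dimension $\ge\gamma$ by induction. So $\nd(M)>\gamma$.
\end{proof}

\begin{lem}\label{inter}
If $\nd(M)>\beta\ge 0$, then $M$ has a subquotient $N$ with $\nd(N)=\beta$.
\end{lem}
\begin{proof}
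Choose a subquotient whose dual Krull dimension $\gamma$ is minimal subject to $\gamma>\beta$. It has an ascending sequence with infinitely many successive quotients $N$ such that $\nd(N)\ge\beta$. Almost all of them satisfy $\nd(N)<\gamma$, and hence $\nd(N)=\beta$.
\end{proof}

\begin{lem}\label{countable}
If a countable module $M$ has Krull dimension, then $\kd(M)$ and $\nd(M)$ are countable.
\end{lem}
\begin{proof}
We can suppose $M\neq0$. Consider the tree whose vertices of level $n$ are the families $(m_q)$ in $M$, indexed by the $q\in 2^{-n}\Z$ with $0<q<1$, such that $m_q\notin\sum_{p<q}Rm_p$ for all $q$. The parent of a vertex is its restriction, and the root is the empty family. An infinite branch would give a dense chain. So the tree is well-founded, and since it is countable, the root has countable rank.

Call a vertex of level $n$ {\em $\beta$-good} if there are submodules
\[A_0\subset B_0\subset A_1\subset B_1\subset\dots\subset A_{2^n-1}\subset B_{2^n-1}\]
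with $\nd(B_i/A_i)\ge\beta$ for all $i$, and $m_{i/2^n}\in A_i\smallsetminus B_{i-1}$ for $i\ge 1$. Suppose this holds, and let $\gamma<\beta$. Then $B_i/A_i$ has a monotone sequence of submodules with infinitely many successive quotients of dual Krull dimension $\ge\gamma$. So we can find $A_i\subset B'\subsetneq A'\subset B_i$ with $\nd(B'/A_i)\ge\gamma$ and $\nd(B_i/A')\ge\gamma$. Picking an element of $A'\smallsetminus B'$ for each $i$, we get a $\gamma$-good child.

By induction, a $\beta$-good vertex has rank $\ge\beta$. The root is $\nd(M)$-good, so $\nd(M)$ is countable. The same proof applies to $\kd$.
\end{proof}

\section{Rings of finite Krull dimension}\label{s_finite}

\subsection{Locally nilpotent elements}

For $x\in R$, let $M[x]$ be the kernel of multiplication by $x$ on $M$. We say that $x$ is {\em locally nilpotent} on $M$ if $M=\bigcup_aM[x^a]$.

\begin{lem}\label{fitting}
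Let $M$ have Krull dimension, and let $x$ be locally nilpotent on $M$. Then $x^aM=x^{a+1}M$ for some $a$.
\end{lem}
\begin{proof}
The equality $x^aM=x^{a+1}M$ amounts to $M=M[x^a]+xM$. Suppose that it never holds. The submodules $M[x^a]+xM$ are then proper, and they ascend to $M$. So for infinitely many $a$ there is $c_a\in M[x^{a+1}]$ outside $M[x^a]+xM$; thus
\[x^{a+1}c_a=0,\qquad x^ac_a\notin x^{a+1}M.\]
Set $a_0=0$ and choose such integers $a_1,a_2,\dots$ with $a_i\ge a_{i-1}+i+1$. Define $y_i=x^ic_{a_i}$ for $i\ge 1$.

Multiplication by $x^{a_i-i}$ kills $y_j$ for $j<i$, and maps $y_j$ into $x^{a_i+1}M$ for $j>i$. It maps $y_i$ outside $x^{a_i+1}M$. Hence $y_i\notin\sum_{j\neq i}Ry_j$. So $J\mapsto\sum_{j\in J}Ry_j$ embeds the poset of sets of positive integers into that of submodules of $M$, a contradiction.
\end{proof}

For artinian modules, the next inequality belongs to the dimension theory of Roberts \cite{Rob}.

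\begin{prop}\label{haupt}
Let $M$ have Krull dimension, and let $x$ be locally nilpotent on $M$. Then $\nd(M)\le\nd(M[x])+1$.
\end{prop}
\begin{proof}
We use induction on $\delta=\nd(M[x])$. If $\delta=-1$ then $M=0$, so assume $\delta\ge 0$. Each $M[x^{i+1}]/M[x^i]$ embeds into $M[x]$, whence $\nd(M[x^a])\le\delta$ for all $a$.

For a submodule $N$, let $N^*$ be the common value of $x^aN$ for large $a$, given by Lemma \ref{fitting}. The map $N\mapsto N^*$ preserves inclusions, and $xN^*=N^*$. For large $a$ we have $x^aN=x^aN^*$, that is, $N=N^*+N[x^a]$. Therefore
\begin{equation}\label{reduced}
\nd(N/N^*)\le\delta.
\end{equation}

Let $(N_i)$ be an ascending sequence of submodules. Since $xN_i^*=N_i^*$, the snake lemma gives
\[(N_{i+1}^*/N_i^*)[x]\simeq N_{i+1}^*[x]/N_i^*[x].\]
The $N_i^*[x]$ form an ascending sequence in $M[x]$, so for large $i$ this module has dual Krull dimension $<\delta$. By induction, $\nd(N_{i+1}^*/N_i^*)\le\delta$ for large $i$. With (\ref{reduced}), we get $\nd(N_{i+1}/N_i^*)\le\delta$, and hence $\nd(N_{i+1}/N_i)\le\delta$, for large $i$. So $\nd(M)\le\delta+1$.
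\end{proof}

\subsection{Torsion modules}

\begin{prop}\label{filtration}
Let $R$ be a domain of finite Krull dimension $n$, and $M$ a torsion $R$-module with Krull dimension. Then $M$ has a finite filtration such that, on each successive quotient, some nonzero element of $R$ is locally nilpotent.
\end{prop}
\begin{proof}
The coheight of a prime ideal $\PP$ is the largest length of a chain of prime ideals of $R/\PP$; it is at most $n$ by Fact \ref{facts}(\ref{f_drop}). Let $T_i$ be the set of elements of $M$ that vanish in the localization $M_\PP$ for every $\PP$ of coheight $>i$. Then $0=T_{-1}\subset T_0\subset\dots\subset T_n=M$.

Fix $i\ge 0$ and set $N=T_i/T_{i-1}$. We have $N_\PP=0$ if $\PP$ has coheight $>i$, and $N_\PP=(T_i)_\PP$ if $\PP$ has coheight $i$. Consequently:
\begin{enumerate}[(a)]
\item\label{pa} every prime ideal containing the annihilator of an element of $N$ has coheight $\le i$;
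\item\label{pb} the annihilator of a nonzero element of $N$ is contained in some prime ideal of coheight $i$.
\end{enumerate}
Since $N$ is torsion and has a finitely generated essential submodule, there is $x\neq 0$ such that $N[x]$ is essential in $N$. We check that $x$ is locally nilpotent on $N$.

Let $m\in N$ be nonzero, with annihilator $I$. By Fact \ref{facts}(\ref{f_primes}), $I\supset\PP_1\cdots\PP_r$ for some prime ideals $\PP_l\supset I$. They have coheight $\le i$ by (\ref{pa}).

We claim that if one of them, say $\PP$, has coheight $i$, then $x\in\PP$. Indeed, none of the $\PP_l\neq\PP$ is contained in $\PP$, so their product contains an element $s\notin\PP$. Then $sm\neq 0$ and $\PP^rsm=0$. As $N[x]$ is essential, some nonzero element of $Rsm$ is killed by $\PP^r+Rx$. By (\ref{pb}), this ideal lies in a prime ideal of coheight $i$, which can only be $\PP$. This proves the claim.

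It follows that $x^rm$ is killed by the product of those $\PP_l$ that have coheight $<i$. By (\ref{pb}), $x^rm=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{finite}]
We argue by induction on $n$. By Fact \ref{facts}(\ref{f_primes}), some product $\PP_1\cdots\PP_r$ of prime ideals is zero. So $M$ has a finite filtration by modules over the rings $R/\PP_l$, and we can suppose that $R$ is a domain. If $n=0$, then $R$ is a field and $M$ is finite-dimensional. Assume $n\ge 1$.

Let $x\neq 0$. By Fact \ref{facts}(\ref{f_drop}) and induction, every $R/xR$-module with Krull dimension has dual Krull dimension $\le n-1$. An ascending sequence of ideals of $R$, unless it is zero, is eventually above some such $xR$. Therefore
\begin{equation}\label{strict}
\nd(R)\le n-1.
\end{equation}
A maximal linearly independent subset of $M$ is finite, and the quotient of $M$ by its span is torsion. By (\ref{strict}), we can thus suppose that $M$ is torsion. By Proposition \ref{filtration}, we can further suppose that some $x\neq 0$ is locally nilpotent on $M$. Then $\nd(M[x])\le n-1$, and Proposition \ref{haupt} gives $\nd(M)\le n$.
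\end{proof}

\begin{rem}\label{sharp}
The bound is attained by a familiar example. Let $A_d=\Q[x_1,\dots,x_d]$, and let $E_d=\Q[x_1^{-1},\dots,x_d^{-1}]$ be the module of inverse polynomials. It is the injective hull of $A_d/(x_1,\dots,x_d)$, and hence is artinian. Order the monomials $x^{-a}$, for $a\in\N^d$, lexicographically in $a$. Initial segments span submodules, so $\nd(E_d)\ge d$ by Lemma \ref{chains}. By Theorem \ref{finite} and (\ref{triv}), we have $\nd(E_d)=d$, and both dimensions of the ring $A_d\ltimes E_d$ equal $d$.
\end{rem}

\subsection{The role of commutativity}\label{s_nc}

The following example is not used later. It is a non-commutative ring whose left ideals give $\kd=1$ and $\nd=2$.

Let $C=\Q(z)$ and let $S=C[\theta;d/dz]$ be the ring of differential operators, a principal ideal domain of Krull dimension $1$. For a quotient $E$ of $E_2$, make $C\otimes_\Q E$ a left $S$-module by
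\[\theta(f\otimes e)=f'\otimes e+\frac fz\otimes x_1e+\frac f{z-1}\otimes x_2e.\]
Let $E(n)$ be the submodule killed by $(x_1,x_2)^n$. We claim that every nonzero $S$-submodule $N$ of $C\otimes E$ contains $1\otimes e$ for some nonzero $e\in E(1)$.

Indeed, each $C\otimes E(n)$ has finite length, with all composition factors isomorphic to $C$. So $N$ contains a copy of $C$, and hence some $u\neq 0$ with $\theta u=0$. Take $n$ minimal with $u\in C\otimes E(n)$. Reducing modulo $C\otimes E(n-1)$, we see that $u=1\otimes e+g$, with $e\in E(n)\smallsetminus E(n-1)$ and $g\in C\otimes E(n-1)$. If $n\ge 2$, then
\[g'+\frac1z\otimes x_1e+\frac1{z-1}\otimes x_2e\in C\otimes E(n-2).\]
Taking residues at $0$ and $1$ gives $x_1e,x_2e\in E(n-2)$, a contradiction. So $n=1$, as claimed.

Given a submodule $N$ of $P=C\otimes E_2$, apply the claim to $E_2/E'$, where $E'$ is the largest $A_2$-submodule with $C\otimes E'\subset N$. We find $N=C\otimes E'$. So $P$ and $E_2$ have isomorphic posets of submodules, and the triangular ring $\left(\begin{smallmatrix}S&P\\0&\Q\end{smallmatrix}\right)$ has the announced dimensions.

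\section{Modules over a valuation domain of dimension $\omega$}\label{s_val}

\subsection{The ring}

Define iterated Laurent series fields, and subrings of them, by $F_0=\OO_0=\Q$ and
\[F_j=F_{j-1}(\!(t_j)\!),\qquad\OO_j=\OO_{j-1}+t_jF_{j-1}[\![t_j]\!]\qquad(j\ge 1).\]
Set $F=\bigcup F_j$ and $\OO=\bigcup\OO_j$. Then $\OO$ is a valuation ring of $F$, and $\OO\cap F_j=\OO_j$. The value group is $\Gamma=\bigoplus_{j\ge 1}\Z$, with the values of the $t_j$ as a basis; an element is positive when its last nonzero coordinate is positive. Let $\Gamma_j\simeq\Z^j$ be the convex subgroup spanned by the first $j$ basis vectors.

We define countable subfields $K_j\subset F_j$ by $K_0=\Q$ and
\[K_j=K_{j-1}(t_j,z_{j,0},\dots,z_{j,j-1})\subset K_{j-1}(\!(t_j)\!),\]
where the $z_{j,i}\in t_j\Q[\![t_j]\!]$ are algebraically independent over $K_{j-1}(t_j)$. Such elements exist because $\Q[\![t_j]\!]$ is uncountable. They are only needed in \S\ref{s_dom}; for the present section, $K_j=\Q(t_1,\dots,t_j)$ would do as well. Finally, set
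\[K=\bigcup K_j,\qquad V=K\cap\OO.\]
So $V$ is a countable valuation domain, with fraction field $K$ and value group $\Gamma$.

\begin{lem}\label{dimV}
If $0\neq y\in V$, then $V/yV$ has finite Krull dimension. Both dimensions equal $\omega$ for the $V$-module $V$ and for every nonzero quotient of $K$.
\end{lem}
\begin{proof}
A subquotient of $K$ corresponds to a convex subset of $\Gamma$, and its submodules correspond to the final segments of this subset. In a monotone sequence of final segments, all but at most two of the successive differences are bounded on both sides within the subset.

A bounded subset of a coset of $\Gamma_j$ meets only finitely many cosets of $\Gamma_{j-1}$. By induction on $j$, both dimensions are therefore $\le j$ when the convex subset lies in a coset of $\Gamma_j$. Every bounded subset of $\Gamma$ lies in some $\Gamma_j$. This proves the first assertion, and shows that both dimensions of $K$ are $\le\omega$.

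The modules in the second assertion correspond to half-lines of $\Gamma$. A half-line contains a coset of $\Gamma_j$ for every $j$, and hence subsets of order type $\omega^j$ and of the reverse type. Lemma \ref{chains} gives the lower bounds.
\end{proof}

\subsection{The module}\label{s_module}

Fix a countably infinite ordinal $\lambda$, and a bijection $j\mapsto\eta_j$ from $\N$ onto $\lambda$ with $\eta_0=0$. For $j\ge 1$, set
\[I_j=\{i<j:\eta_i<\eta_j\};\]
note that $0\in I_j$. Since $K_j$ is countable, we can choose series $a_{j,i}\in\Q[\![t_j]\!]$, for $i\in I_j$, which together with $1$ are linearly independent over $K_j$. Define $\xi_j\in F_j$ by
\[\xi_0=1,\qquad\xi_j=\sum_{i\in I_j}a_{j,i}\xi_i\quad(j\ge 1).\]
Each step is an instance of the classical way of producing indecomposable torsion-free modules of finite rank from independent elements of a completion. Set
\[X_j=K_j\xi_0+\dots+K_j\xi_j\subset F_j,\qquad X=\bigcup X_j,\qquad M=X/(X\cap\OO).\]
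Then $X$ is a $K$-subspace of $F$, and $M$ is a countable $V$-module. It is torsion, because $t_{j+1}X_j\subset\OO$.

If $Y$ is a finite-dimensional $K_{j-1}$-subspace of $F_{j-1}$, write $Y(\!(t_j)\!)$ for the set of Laurent series with coefficients in $Y$. A basis of $Y$ over $K_{j-1}$ is also a basis of $Y(\!(t_j)\!)$ over $K_{j-1}(\!(t_j)\!)$. By construction,
\[X_{j-1}[t_j,t_j^{-1}]\subset X_j\subset X_{j-1}(\!(t_j)\!).\]
By induction, $(\xi_0,\dots,\xi_j)$ is a basis of $X_j$ over $K_j$. Indeed, $\xi_0,\dots,\xi_{j-1}$ are independent over $K_{j-1}(\!(t_j)\!)$, and the coordinate $a_{j,0}$ of $\xi_j$ is not in $K_j$.

For $\sigma\le\lambda$, let $M^\sigma$ be the image in $M$ of $\sum_{\eta_i<\sigma}K\xi_i$.

\begin{lem}\label{strictchain}
For every $\sigma<\lambda$, the module $M^{\sigma+1}/M^\sigma$ is a nonzero quotient of $K$.
\end{lem}
\begin{proof}
Write $\sigma=\eta_l$. The module is a quotient of $K\xi_l$, and we check that $t_{l+1}^{-1}\xi_l$ has nonzero image in it.

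Let $Y_j$ be the $K_j$-span of the $\xi_i$ with $i\le j$ and $\eta_i<\sigma$. If $\eta_j<\sigma$, then $\eta_i<\sigma$ for all $i\in I_j$. Hence $Y_j\subset Y_{j-1}(\!(t_j)\!)$ for all $j\ge1$. Suppose that $t_{l+1}^{-1}\xi_l\in Y_j+\OO_j$ for some $j\ge l+1$. Taking the coefficient of $t_j^0$ is an additive retraction $F_j\to F_{j-1}$, which maps $Y_j$ into $Y_{j-1}$ and $\OO_j$ into $\OO_{j-1}$. So we can suppose that $j=l+1$. Taking now the coefficient of $t_{l+1}^{-1}$, we get $\xi_l\in Y_l$. This contradicts the independence of $\xi_0,\dots,\xi_l$.
\end{proof}

It remains to prove that $M$ has Krull dimension.

\subsection{Leading coefficients}

Let $j\ge 1$. For a $K_j$-subspace $D$ of $X_j$, let $\overline D$ be the set of constant terms of the elements of $D\cap X_{j-1}[\![t_j]\!]$. It is a $K_{j-1}$-subspace of $X_{j-1}$. Dimensions of subspaces of $X_j$ are taken over $K_j$.

\begin{lem}\label{reduction}
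We have $\dim\overline D\ge\dim D-1$. If $\xi_l\notin D$ for some $l\in I_j$, then $\dim\overline D=\dim D$.
\end{lem}
\begin{proof}
Write $\widehat K=K_{j-1}(\!(t_j)\!)$, and let $\widehat D$ be the $\widehat K$-span of $D$ in $X_{j-1}(\!(t_j)\!)$. Then $\widehat D\cap X_{j-1}[\![t_j]\!]$ is a direct summand of the free $K_{j-1}[\![t_j]\!]$-module $X_{j-1}[\![t_j]\!]$, so its constant terms form a space of dimension $\dim_{\widehat K}\widehat D$. Since $K_j$ is $t_j$-adically dense in $\widehat K$, the subspace $D$ is dense in $\widehat D$, and this space of constant terms is $\overline D$. Thus $\dim\overline D=\dim_{\widehat K}\widehat D$.

Now $\widehat D$ is the image of $\widehat K\otimes_{K_j}D$ under the multiplication map
\[\widehat K\otimes_{K_j}X_j\to X_{j-1}(\!(t_j)\!).\]
This is a surjection from dimension $j+1$ to dimension $j$, and its kernel is spanned by
\[w=1\otimes\xi_j-\sum_{i\in I_j}a_{j,i}\otimes\xi_i.\]
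So the dimension drops by at most one, and only if $w$ vanishes in $\widehat K\otimes_{K_j}(X_j/D)$. As $1$ and the $a_{j,i}$ are independent over $K_j$, the latter forces $\xi_i\in D$ for all $i\in I_j$.
\end{proof}

We identify the submodules of $M$ with the $V$-submodules $L$ of $X$ that contain $X\cap\OO$. For such an $L$, let $D_j(L)$ be the largest $K_j$-subspace of $X_j$ contained in $L$. We say that an element of $X_j$ has a {\em pole} if its order in $t_j$ is negative.

\begin{lem}\label{leading}
Let $j\ge 1$. If $u\in L\cap X_j$ has a pole, then its leading coefficient belongs to $D_{j-1}(L)$. In particular, $\overline{D_j(L)}\subset D_{j-1}(L)$.
\end{lem}
\begin{proof}
Let $xt_j^{-n}$ be the term of lowest order of $u$, with $n\ge 1$ and $x\in X_{j-1}$. For $b\in K_{j-1}$ we have $bt_j^n\in V$, and
\[bt_j^nu-bx\in X\cap t_jF_{j-1}[\![t_j]\!]\subset X\cap\OO\subset L.\]
So $K_{j-1}x\subset L$, that is, $x\in D_{j-1}(L)$. For the last assertion, if $v\in D_j(L)$ has order zero, apply this to $u=t_j^{-1}v$.
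\end{proof}

\subsection{Two invariants of a submodule}

Let $\sigma(L)$ be the largest ordinal $\sigma\le\lambda$ such that $K\xi_i\subset L$ whenever $\eta_i<\sigma$. Define
\[n_j(L)=\#\{i\le j:\eta_i<\sigma(L)\},\qquad e_j(L)=\dim D_j(L)-n_j(L).\]
The $\xi_i$ counted by $n_j(L)$ belong to $D_j(L)$, so $e_j(L)\ge 0$.

\begin{prop}\label{stable}
The sequence $(e_j(L))$ is eventually constant, and $\overline{D_j(L)}=D_{j-1}(L)$ for all large $j$.
\end{prop}
\begin{proof}
We omit $L$ from the notation. We claim that for all large $j$,
\begin{equation}\label{key}
\dim\overline{D_j}-n_{j-1}\ge e_j.
\end{equation}
If $\eta_j<\sigma$, then $n_j=n_{j-1}+1$, and (\ref{key}) is the first assertion of Lemma \ref{reduction}. This settles the case $\sigma=\lambda$.

Otherwise write $\sigma=\eta_l$. By maximality of $\sigma$, there is $b\in K$ with $b\xi_l\notin L$. Let $j>l$ be large enough that $b\in K_j$, so that $\xi_l\notin D_j$. We can suppose that $\eta_j\ge\sigma$. Then $\eta_j>\eta_l$, so $l\in I_j$, and Lemma \ref{reduction} gives $\dim\overline{D_j}=\dim D_j$. Since $n_j=n_{j-1}$, the claim is proved.

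By Lemma \ref{leading} and (\ref{key}), for large $j$ we have
\[e_{j-1}=\dim D_{j-1}-n_{j-1}\ge\dim\overline{D_j}-n_{j-1}\ge e_j\ge 0.\]
So $(e_j)$ is eventually constant, and from then on the inclusion $\overline{D_j}\subset D_{j-1}$ is an equality.
\end{proof}

Let $e(L)\in\N$ be the eventual value of $e_j(L)$. If $L\subset L'$, then $\sigma(L)\le\sigma(L')$, and in case of equality $e(L)\le e(L')$. In other words,
\[L\mapsto(\sigma(L),e(L))\]
is a non-decreasing map to the set $(\lambda+1)\times\N$, well-ordered lexicographically.

\begin{prop}\label{fibres}
If $L\subset L'$ have the same invariants $\sigma$ and $e$, then $L'/L$ has Krull dimension.
\end{prop}
\begin{proof}
For large $j$, the subspaces $D_j(L)\subset D_j(L')$ have the same dimension. So by Proposition \ref{stable} there is $h$ such that
\[\overline{D_j(L)}=D_{j-1}(L)=D_{j-1}(L')\quad\text{for all }j>h.\]
Let $j>h$ and $u\in L'\cap X_j$. If $u$ has a pole, then its leading coefficient lies in $\overline{D_j(L)}$, by Lemma \ref{leading} applied to $L'$. So some element of $D_j(L)\subset L$ has the same leading term as $u$, and subtracting it lowers the order of the pole. After finitely many steps, we can suppose that $u$ has no pole. Then $u$ differs from its constant term, which lies in $X_{j-1}$, by an element of $X\cap\OO\subset L$. This shows that
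\[L'\cap X_j\subset L+(L'\cap X_{j-1})\quad\text{for all }j>h.\]
Hence $L'=L+(L'\cap KX_h)$. So $L'/L$ is a subquotient of $KX_h$, which is a finite-dimensional $K$-vector space. It has Krull dimension by Lemma \ref{dimV}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{val}]
Suppose that $M$ has a dense chain. A non-decreasing map from $\Q$ to a well-ordered set is not injective, so two members $L\subsetneq L'$ of the chain have the same invariants. The members strictly between them form a dense chain in $L'/L$, contradicting Proposition \ref{fibres}.

So $M$ has Krull dimension, and $\kd(M)\le\kd(V)=\omega$ by Fact \ref{facts}(\ref{f_bound}). By Lemmas \ref{dimV} and \ref{strictchain}, each $M^{\sigma+1}/M^\sigma$ has Krull dimension $\omega$. In particular $\kd(M)=\omega$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{s_main}

\begin{lem}\label{noeth}
For every countable ordinal $\alpha$, there is a countable noetherian ring of Krull dimension $\alpha$.
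\end{lem}
\begin{proof}
We can suppose $\alpha\ge1$. By Gordon--Robson \cite{GR} and Gulliksen \cite{Gul}, there is a noetherian ring $A$ of Krull dimension $\alpha$. By Bass \cite[Theorem 2.12]{Bas}, it has a strictly descending chain of ideals indexed by $\omega^\alpha$.

Choose a countable subring $B$ whose intersections with the members of this chain are distinct, and such that every linear equation over $B$ that is solvable in $A$ is solvable in $B$. (Start from a countable set and adjoin solutions in $\omega$ steps.) Then $IA\cap B=I$ for every ideal $I$ of $B$. So the poset of ideals of $B$ embeds into that of $A$, and $B$ is noetherian with $\kd(B)\le\alpha$. Lemma \ref{chains} gives $\kd(B)\ge\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The first part is the case $M=R$ of Theorem \ref{finite}. Together with Lemma \ref{countable}, it shows that the conditions in the second part are necessary.

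Conversely, let $\alpha,\beta$ satisfy these conditions. We first find a countable ring $R_\beta$ with $\nd(R_\beta)=\beta$ and $\kd(R_\beta)=\min(\beta,\omega)$. If $\beta$ is finite, take $R_\beta=A_\beta\ltimes E_\beta$ as in Remark \ref{sharp}. If $\beta$ is infinite, apply Theorem \ref{val} with $\lambda=\omega^\beta$. By Lemma \ref{chains}, $\nd(M)\ge\beta$. By Lemma \ref{inter}, $M$ has a subquotient $N$ with $\nd(N)=\beta$. By (\ref{triv}), the local ring $R_\beta=V\ltimes N$ is as required.

The assumption on $\alpha,\beta$ means that $\min(\beta,\omega)\le\alpha$. So if $B$ is a countable noetherian ring of Krull dimension $\alpha$, the ring $R=B\times R_\beta$ satisfies $\kd(R)=\alpha$ and $\nd(R)=\beta$.
\end{proof}

\section{Domains}\label{s_dom}

To pass from $V\ltimes M$ to a domain, we realize $M$ inside a module of rank one over a subring of $V$. The subring is cut out by a derivation, a device due to Ferrand and Raynaud \cite{FR} and developed by Olberding \cite{Olb}. We keep the notation of \S\ref{s_val}.

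\begin{prop}\label{twist}
There is a subring $W$ of $V$ such that $K$, as a $W$-module, has Krull dimension $\omega$ and dual Krull dimension at least $\nd(M)$.
\end{prop}
\begin{proof}
The field $K$ is purely transcendental over $\Q$ on the elements $t_j$ and $z_{j,i}$. So there is a derivation $\partial:K\to X$ with $\partial t_j=0$ and $\partial z_{j,i}=\xi_i$ for $0\le i<j$. Define
\[W=\{f\in V:\partial f\in\OO\}.\]
This is a subring containing all the $t_n$. By the Leibniz rule, the map $\bar\partial:V\to M$ induced by $\partial$ is $W$-linear, and its kernel is $W$.

We claim that $\bar\partial(t_nV)=M$ for every $n$. Indeed, let $b\in K$ and $i\in\N$. Take $j>\max(i,n)$ such that $b$ and $\partial b$ belong to $F_{j-1}$. Since $z_{j,i}\in t_j\Q[\![t_j]\!]$, we have $bz_{j,i}\in t_nV$, and
\[\partial(bz_{j,i})=b\xi_i+z_{j,i}\,\partial b\in b\xi_i+\OO.\]
The elements $b\xi_i$ generate $X$ additively, so the claim holds.

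It follows that $V/W\simeq M$ as $W$-modules, and that $V=W+t_nV$ for all $n$. Every element of a torsion $V$-module is killed by some $t_n$. Hence, in a torsion $V$-module, the $W$-submodules and the $V$-submodules coincide. In particular, the $W$-modules $V/W$ and $K/V$ have Krull dimension $\omega$, and $\nd(V/W)=\nd(M)$.

It remains to show that $\kd(W)\le\omega$. For this, it is enough that $W/fW$ have finite Krull dimension for every nonzero $f\in W$. For large $n$, both $f^{-1}$ and $\partial(f^{-1})$ lie in $F_{n-1}$, so $t_nf^{-1}\in W$. We can therefore suppose that $f=t_n$. Consider the exact sequence
\[0\to(W\cap t_nV)/t_nW\to W/t_nW\to V/t_nV\to 0.\]
The right-hand term has finite Krull dimension by Lemma \ref{dimV}. The left-hand term is killed by $t_n$, and embeds into $t_nV/t_nW\simeq M$. So it embeds into $M[t_n]$, which has finite Krull dimension by Fact \ref{facts}(\ref{f_bound}), applied to the ring $V/t_nV$.
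\end{proof}

\begin{proof}[Proof of Theorem \ref{domains}]
For finite Krull dimension, see Theorem \ref{finite} and (\ref{strict}). Let $R$ be a domain with $\kd(R)=\omega$. For $x\neq 0$, the ring $R/xR$ has finite Krull dimension, and hence finite dual Krull dimension by Theorem \ref{finite}. So in an ascending sequence of ideals, almost all successive quotients have finite dual Krull dimension. That is, $\nd(R)\le\omega$.

Now let $\beta\ge1$ be countable. Take $\lambda=\omega^\beta$ in \S\ref{s_module}, so that $\nd(M)\ge\beta$, and let $W$ be as in Proposition \ref{twist}. Let $\mathfrak n$ be the maximal ideal of the discrete valuation ring $K[x]_{(x)}$, and consider the countable domain $R=W+\mathfrak n$.

We have $R/\mathfrak n=W$, and $\mathfrak n^i/\mathfrak n^{i+1}$ is isomorphic to the $W$-module $K$ for each $i\ge 1$. So $\kd(R/\mathfrak n^i)\le\omega$ for all $i$. Every nonzero ideal of $R$ contains a power of $\mathfrak n$, since $f\mathfrak n$ is such a power for every nonzero $f\in R$. Hence $\kd(R)\le\omega+1$, and the sequence $(\mathfrak n^i)$ shows that this is an equality. Finally, $\nd(R)\ge\nd(\mathfrak n/\mathfrak n^2)\ge\beta$.
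\end{proof}

\end{document}
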